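# SPIN, TWIST AND TARGET MASS IN DEEP INELASTIC SCATTERING FROM HADRONS OF ANY SPIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the classification of deep inelastic scattering by spin and twist to targets of any spin, to all orders in $\alpha_s$ and $M^2/Q^2$. Two differential combinations of measurable structure functions sort the operator product expansion exactly. The first receives contributions from operators of odd twist and no others. At leading twist the second receives contributions only from gluon helicity flip. We obtain a Wandzura–Wilczek relation for every polarization multipole that no operator of even twist can violate, moments that isolate each class of operators without target mass corrections, and a family of superconvergence sum rules. We also classify the quark distributions of any target through twist-three and find their twist-two parts and sum rules.

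## Introduction

Polarized targets of spin greater than $\frac12$ will be studied at values of $Q^2$ where the target mass cannot be neglected. A structure function that looks subdominant may then contain a true quark–gluon correlation, a radiative correction, or a kinematic reflection of leading twist. Can these be told apart exactly? Which relations among structure functions survive radiative and mass corrections together? What becomes of the sum rule for $g_2$ at higher spin?

Jaffe's lectures [1] classify the quark distributions through twist-three for spins $0$, $\frac12$ and $1$. They develop the Wandzura–Wilczek (WW) relation [2] and the Burkhardt–Cottingham (BC) sum rule [3] for the nucleon, setting aside most radiative corrections and all terms of order $1/Q^2$. For spin $\frac12$ the omitted effects are understood. The methods of Nachtmann [4] and of Georgi and Politzer [5] give exact moments [6], and the WW relation survives both mass and radiative corrections [7].

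Less is known at higher spin. The structure functions and their leading twist content were found in refs. [8,9]. For spin one, Detmold [10] derived two WW-type relations with exact mass dependence, keeping the symmetric traceless quark operators. Two other classes of operators reach the same structure functions: gluon helicity flip operators of twist two [11], and operators of twist three [12]. Kumano, Song and Kuroki [13] derived a WW relation for the spin-one quark distribution $f_{LT}$. Pascalutsa and Vanderhaeghen [14] have recently given tensor sum rules for spin one at all $Q^2$. Recent work on spin $\frac32$ [15] concerns leading twist.

Here we treat every spin and every operator at once. In §1 we regard the hadronic tensor as a field on the hyperboloid $q^2=-Q^2$. This combines Nachtmann's $O(4)$ analysis with the scalar–vector–tensor decomposition familiar from gravitation [16]. The main result is derived in §2, its moments and sum rules in §3, and the quark distributions in §4.

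We use the operator product expansion (OPE) with coefficients of arbitrary order in perturbation theory. In §3 we also need a bound on high energy behavior, which is an assumption and is stated there. No model of the target is used.

## 1. Kinematics for Any Spin

### 1.1 Basic Variables

Consider a stable target of mass $M$ and spin $J$, at rest, and its electromagnetic tensor

$$W^{\mu\nu}=\frac1{4\pi}\int d^4\xi\,e^{iq\cdot\xi}\,\langle[J^\mu(\xi),J^\nu(0)]\rangle . \tag{1.1}$$

With $x=Q^2/2P\cdot q$ and $\gamma=2Mx/Q$, write

$$q^\mu=Q\,(s,\;c\,\hat q),\qquad s=\sinh\chi=1/\gamma,\qquad c=\cosh\chi,\qquad t=s/c . \tag{1.2}$$

A prime will denote $d/d\chi=-\sqrt{1+\gamma^2}\,x\,d/dx$. Nachtmann's variable is $\xi_N=(Q/M)e^{-\chi}$.

At fixed $Q^2$ the vector $q/Q$ ranges over a hyperboloid with metric

$$\hat g=-d\chi^2+c^2d\Omega^2 . \tag{1.3}$$

The photon polarizations $\epsilon_0=(c,s\hat q)$ and $\epsilon_i=(0,\hat e_i)$, with $\hat e_i\perp\hat q$, form an orthonormal frame tangent to it. Current conservation says that $W$ is a tensor field on this surface. We write $\nabla$ for its covariant derivative and $D_i$ for that of the unit sphere of directions $\hat q$.

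Euclidean momenta correspond to $s=i\cos\psi$ and $c=\sin\psi$. There eq. (1.3) becomes the metric of the round sphere $S^3$.

### 1.2 Multipole Structure Functions

The tensor $W$ is linear in the spin density matrix, which is a sum of multipoles $l=0,\dots,2J$. Each multipole is a linear combination of axially symmetric ones. It therefore suffices to take one $l$ and one axis $\hat S$. Set

$$Y=P_l(\hat q\cdot\hat S),\qquad \Lambda=l(l+1).$$

The operation $PT$ transposes $W$ and multiplies the multipole by $(-1)^l$. So $W$ is symmetric for even $l$ and antisymmetric for odd $l$. Rotations and parity then fix the frame components. For even $l$,

$$W_{00}=B\,Y,\qquad W_{0i}=U\,D_iY,\qquad W_{ij}=A\,\delta_{ij}Y+Z\,(D_iD_j+\tfrac12\Lambda\delta_{ij})Y . \tag{1.4}$$

For odd $l$,

$$W^{\mu\nu}=\frac iQ\epsilon^{\mu\nu\lambda\rho}q_\lambda V_\rho,\qquad V\cdot\epsilon_0=G\,Y,\qquad V\cdot\epsilon_i=H\,D_iY . \tag{1.5}$$

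All coefficients depend on $x$, $Q^2$ and $l$. We also define

$$F=A+B,\qquad G=g_1-\gamma^2g_2,\qquad H=\gamma\,(g_1+g_2). \tag{1.6}$$

For $l=0$, $F=(1+\gamma^2)F_2/2x$. For $l=1$, $g_1$ and $g_2$ are the usual functions. For $l=2$, the functions $A,B,U,Z$ are linear combinations of the $b_1,\dots,b_4$ of ref. [8].

The functions $U$ and $Z$ flip the photon helicity by one and two units. With an unpolarized beam they appear as the $\cos\phi$ and $\cos2\phi$ terms in the azimuth of $\hat S$ about $\hat q$.

### 1.3 Two Derived Structure Functions

The first of our two functions is a curl. For odd $l$, eq. (1.5) supplies the one-form $V=GY\,d\chi+cH\,dY$. For even $l$ we define $V_a=\nabla^bW_{ab}$. To evaluate it use

$$\nabla^bW_{ab}=|\hat g|^{-1/2}\partial_b\big(|\hat g|^{1/2}W^b{}_a\big)-\tfrac12W^{bc}\partial_a\hat g_{bc}$$

and $D^j(D_iD_j+\frac12\Lambda\delta_{ij})Y=-\frac12(\Lambda-2)D_iY$. The result is

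$$V=-\Big[\frac{(c^2B)'}{c^2}+2tA+\frac{\Lambda U}{c}\Big]Y\,d\chi+\Big[A-\frac{\Lambda-2}2Z-\frac{(c^3U)'}{c^2}\Big]dY . \tag{1.7}$$

For $l\ge1$ define $R_1$ by $dV=R_1\,d\chi\wedge dY$. Then

$$R_1=(cH)'-G\qquad(l\ \text{odd}), \tag{1.8}$$

$$R_1=\frac{(c^2F)'}{c^2}-\frac{\Lambda-2}{2}Z'-\Big[\frac{(c^3U)'}{c^2}\Big]'+\frac{\Lambda U}{c}\qquad(l\ \text{even}). \tag{1.9}$$

The second function exists for even $l\geq2$:

$$R_2=F-2cU'+c\,(cZ')'+\tfrac12\Lambda Z . \tag{1.10}$$

It is built to annihilate tensors of the form

$$\varphi\,\hat g_{ab}+\nabla_a\zeta_b+\nabla_b\zeta_a . \tag{1.11}$$

Indeed the first term has $F=U=Z=0$. For $\zeta=pY\,d\chi+v\,dY$ the others have

$$F=2c\,(p/c)'-\Lambda v/c^2,\qquad U=p/c+c\,(v/c^2)',\qquad Z=2v/c^2,$$

and these cancel in eq. (1.10).

### 1.4 Kinematic Zeros

Our coordinates fail at the complex points $s=\pm i$, where $\vec q=0$. The surface itself is smooth there, with $\vec q$ as a local coordinate. Suppose a tensor field of the above form is holomorphic near such a point. By its Taylor expansion, a part with orbital angular momentum $L$ is a solid harmonic of degree $L$ times a holomorphic function of $\vec q^{\,2}$.

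Let $h=c^lY$, the solid harmonic in $\vec q/Q$. The vector dual to $dV$ is proportional to $(R_1/c^{l+1})\,\vec q\times\vec\partial h$ and has $L=l$. So $R_1/c^{l+1}$ is holomorphic in $s$.

A symmetric tensor has a trace with $L=l$ and a traceless part with $L=l-2,\ l,\ l+2$. These are generated by $\delta_{ij}h$, $\partial_i\partial_jh$, $q_{(i}\partial_{j)}h$ and $q_iq_jh$. In units of $Q$ we have $ds=\vec q\cdot d\vec q/s$, $\hat g=d\vec q^{\,2}-ds^2$ and $\nabla\nabla h=\partial\partial h-lh\hat g$. Hence

$$W_{ab}=\beta_1h\,\hat g_{ab}+\beta_2\,h\,\nabla_as\nabla_bs+2\beta_3\nabla_{(a}s\nabla_{b)}h+\beta_4\nabla_a\nabla_bh$$

with holomorphic $\beta_i(s)$. Let a dot denote $d/ds$, and take $\zeta=\frac12\nabla(\beta_4h)+(\beta_3-\dot\beta_4)h\nabla s$. Since $\nabla\nabla s=-s\hat g$,

$$W_{ab}=(\beta_2-2\dot\beta_3+\ddot\beta_4)\,h\,\nabla_as\nabla_bs+\varphi\,\hat g_{ab}+\nabla_a\zeta_b+\nabla_b\zeta_a , \tag{1.12}$$

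with $\varphi$ and $\zeta$ regular. The tensor $h\nabla s\nabla s$ has $B=c^{l+2}$ and no other component, so its coefficient in eq. (1.12) equals $R_2/c^{l+2}$. We conclude that *the functions*

$$r_\sigma=R_\sigma/c^{\,l+\sigma},\qquad\sigma=1,2, \tag{1.13}$$

*have no kinematic singularities.*

## 2. Twist and the Operator Product Expansion

Everything in §1 applies equally to the forward Compton amplitude $T^{\mu\nu}$. Its OPE is a sum over local operators in irreducible Lorentz representations $(j,\bar\jmath)$. We label these by

$$n=j+\bar\jmath,\qquad\sigma=|j-\bar\jmath| .$$

An operator of dimension $d$ has spin $n$ and twist $d-n$. Any quark masses multiplying it are counted in $d$.

### 2.1 Even and Odd Twist

In two-component notation a quark field has one spinor index and dimension $\frac32$. A field strength has two indices and dimension $2$. A derivative has one index of each kind and dimension $1$.

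Consider a product of $N$ fields and any number of derivatives, with $k$ undotted and $\bar k$ dotted pairs contracted and the other indices symmetrized. Let $q_\pm$ count the undotted and dotted quark fields, and $g_\pm$ the undotted and dotted field strengths. Then

$$d-n=N+k+\bar k,\qquad j-\bar\jmath=\tfrac12(q_+-q_-)+g_+-g_--k+\bar k .$$

Since $q_++q_-$ is even,

$$d-n\equiv\sigma+\tfrac12(q_+-q_-)\pmod 2 .$$

Now $q_+-q_-$ is the axial charge of the operator. In perturbation theory only a mass insertion changes this charge, and it does so by two units. The number of mass factors is therefore congruent to $\frac12(q_+-q_-)$ modulo two. Including them in $d$ gives

$$\text{twist}\equiv\sigma\pmod2 . \tag{2.1}$$

Twist two requires $N=2$, no contractions and no masses. This leaves the symmetric traceless quark and gluon operators, with $\sigma=0$, and the gluon helicity flip operators, with $\sigma=2$. The quark transversity operators have $\sigma=1$. They enter with a quark mass and so count as twist three.

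### 2.2 Which Operators Contribute to $R_1$ and $R_2$

At fixed $Q^2$ a Wilson coefficient is a Lorentz covariant linear map from $(j,\bar\jmath)$ to tensor fields on the hyperboloid. This is true at every order in $\alpha_s$. The map does not involve $M$, which enters only through the matrix element.

Such a map is fixed by its value at one point, where it must commute with the little group of $q$. Under that group $(j,\bar\jmath)$ contains the spins $\sigma,\sigma+1,\dots,n$, once each. By Schur's lemma there is one covariant field of little group spin $m$ if $\sigma\le m\le n$, and none otherwise. Scalars, vectors and traceless symmetric tensors have $m=0$, $1$ and $2$. Operators with $\sigma>2$ therefore never contribute, and three cases remain.

**The case $\sigma=0$.** There is a scalar, $\varphi=\langle O^{\mu_1\dots\mu_n}\rangle q_{\mu_1}\cdots q_{\mu_n}$. The only vector is $\nabla\varphi$, so $V$ is a gradient and $R_1=0$.

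The traceless part of $\nabla\nabla\varphi$ is nonzero for $n\ge2$, because the conformal Killing vectors of $S^3$ all have $n=1$. Thus $\varphi\hat g$ and $\nabla\nabla\varphi$ exhaust the symmetric tensors. Both have the form of eq. (1.11), so $R_2=0$.

**The case $\sigma=1$.** There is no scalar and one vector, $\zeta$. The only symmetric tensor is $\nabla_{(a}\zeta_{b)}$, which is nonzero for $n\geq 2$ for the same reason. Again $R_2=0$.

Suppose that $R_1=0$ as well. Then $V$ is closed on $S^3$, so it is the gradient of a scalar in the same representation, and therefore $V=0$. For odd $l$ this is the whole contribution. For even $l$, integration by parts gives $\int|\nabla_{(a}\zeta_{b)}|^2=-\int\zeta^*\cdot V=0$. So a nonzero contribution to $T$ always shows up in $R_1$.

**The case $\sigma=2$.** There is neither a scalar nor a vector. The contribution is symmetric, traceless and divergence free, so $R_1=0$.

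Such a tensor is orthogonal on $S^3$ to every tensor of the form (1.11). If $R_2$ vanished, eq. (1.12) would make it orthogonal to itself. So a nonzero contribution always shows up in $R_2$.

Table 1 combines these findings with eq. (2.1).

| $\sigma$ | Twist | Leading operators | $R_1$ | $R_2$ |
|:-:|:-:|:--|:-:|:-:|
| 0 | $2,4,\dots$ | symmetric quark and gluon | $0$ | $0$ |
| 1 | $3,5,\dots$ | quark–gluon, three-gluon, mass × transversity | $\ne0$ | $0$ |
| 2 | $2,4,\dots$ | gluon helicity flip | $0$ | $\neq0$ |

*Table 1. Operators that contribute to the Compton amplitude of a polarized target.*

This is our main result. *For a target of any spin, to all orders in $\alpha_s$ and $M^2/Q^2$, $R_1$ removes every contribution of even twist and retains every contribution of odd twist. The function $R_2$ removes all odd twists, and at twist two it retains only gluon helicity flip.*

As usual [5], the contribution of a tower of operators to $W$ means the discontinuity of its analytically continued contribution to $T$. The $R_\sigma$ are linear differential expressions with analytic coefficients, so the zeros in Table 1 pass from $T$ to $W$. In §3 we give a formulation in terms of moments that needs no summation over towers.

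### 2.3 Wandzura–Wilczek Relations

The even twist part of the structure functions obeys $R_1=0$. For odd $l$, eqs. (1.6) and (1.8) give

$$R_1=-(1+\gamma^2)\Big[g_1+x\frac d{dx}(g_1+g_2)\Big].$$

For the even twist part, therefore,

$$g_1(x)+g_2(x)=\int_x\frac{dy}y\,g_1(y), \tag{2.2}$$

where the integral runs to the end of the support. The known result for $l=1$ [7] thus holds unchanged for every odd multipole.

For even $l$ the exact relation is the vanishing of eq. (1.9). Its content is easiest to see in the Bjorken limit. Put $u=cU$ and $\delta=x\,d/dx$. Then $R_1=0$ becomes $(\delta-2)(\delta u+F)=\frac12(\Lambda-2)\,\delta Z$, with the solution

$$u(x)=\int_x^1\frac{dy}y\Big[F(y)-\tfrac12(l-1)(l+2)\frac{x^2}{y^2}Z(y)\Big]. \tag{2.3}$$

At zeroth order in $\alpha_s$, $Z$ vanishes in this limit, and for $l=2$ eq. (2.3) takes the form found for quark distributions in ref. [13]. At order $\alpha_s$ gluon helicity flip makes $Z$ scale [11]. The second term must then be kept, or a twist-two effect will be mistaken for twist three.

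If only $\sigma=0$ operators are retained there are two relations, $R_1=R_2=0$. For $l=2$ this is the situation of ref. [10], where both relations were expected to survive radiative corrections and to fail only at twist four. Table 1 shows that $R_2=0$ fails at twist two and order $\alpha_s$, and that $R_1=0$ fails at twist three, unless the corresponding matrix elements vanish.

## 3. Moments and Sum Rules

### 3.1 Analyticity and High Energy Behavior

For $\chi=\chi_1+i\chi_2$ with $0<\chi_2<\pi$,

$$\mathrm{Im}\,q=Q\sin\chi_2\,(\cosh\chi_1,\ \sinh\chi_1\,\hat q)$$

lies inside the forward light-cone. Causality makes the retarded amplitude holomorphic there. This strip covers the upper half $s$-plane twice, and $(\chi,\hat q)$ and $(i\pi-\chi,-\hat q)$ describe the same $q$. By §1.4, the functions $r_\sigma[T]$ formed from $T$ are holomorphic throughout the upper half-plane. The advanced amplitude gives the lower half-plane.

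The two amplitudes differ by $4\pi iW$, which vanishes for $|s|<s_0=Q/2M$ because the target is stable. So $r_\sigma[T]$ is holomorphic apart from the real cuts $|s|\ge s_0$, where its discontinuity is $4\pi i\,r_\sigma[W]$. Crossing, $T^{\mu\nu}(-q)=T^{\nu\mu}(q)$, makes $r_1[T]$ odd and $r_2[T]$ even in $s$.

We assume that

$$r_\sigma[T]=O(|s|^{a-l})\quad\text{as}\quad|s|\to\infty, \tag{3.1}$$

where $a$ may depend on $l$ and $\sigma$. This holds, for instance, if the helicity amplitudes and their first two $\chi$-derivatives are $O(|s|^a)$. Constant cross sections correspond to $a=1$, so $a<2$ is a very mild assumption.

### 3.2 Exact Moments

For integer $n\ge0$ with $n\equiv l+\sigma\pmod 2$, define

$$\mathcal M^\sigma_n(Q^2)=\int_{s_0}^\infty ds\;w_n(s)\,\frac{R_\sigma[W]}{c^{\,l+\sigma}},\qquad w_n=c^{2l+1}\frac{d^{\,l+1}}{ds^{l+1}}(c-s)^{n+1}. \tag{3.2}$$

The elastic peak is included in the integral.

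Continue $c=\sqrt{1+s^2}$ with a cut from $-i$ to $i$, so that $c\sim s$ at infinity. Then $w_n$ is holomorphic off this segment and bounded at its ends. It is $O(s^{l-n-1})$ at infinity and has parity $(-1)^{l+n+1}$.

On the right and left sides of the segment put $s=iz$ with $z=\cos\psi$. There $c=\pm\sin\psi$ and $c-s=-ie^{\pm i\psi}$, so the jump in $w_n$ is

$$2(-i)^{l+n+2}(1-z^2)^{l+1/2}\,\frac{d^{\,l+1}}{dz^{l+1}}\cos(n+1)\psi .$$

Now integrate $w_nr_\sigma[T]$ around a large circle. The integral tends to zero if $n>a$. On shrinking the contour, the two real cuts contribute equally, and together they must balance the segment. Hence

$$\mathcal M^\sigma_n=\frac{(-i)^{l+n+2}}{4\pi}\int_{-1}^1dz\,(1-z^2)^{l+1/2}\;r_\sigma[T](iz)\;\frac{d^{\,l+1}}{dz^{l+1}}\cos(n+1)\psi . \tag{3.3}$$

The function $\cos(n+1)\psi$ is a polynomial of degree $n+1$ in $z$. For $n<l$ the derivative annihilates it, so

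$$\mathcal M_n^\sigma(Q^2)=0\qquad\text{for }a<n<l\text{ and all }Q^2>0. \tag{3.4}$$

For $n\ge l$ the derivative is a multiple of the Gegenbauer polynomial $C^{l+1}_{n-l}(z)$. Eq. (3.3) is then proportional to $\int_{S^3}\varphi_n\,r_\sigma h$, where

$$\varphi_n=\sin^l\!\psi\;C^{l+1}_{n-l}(\cos\psi)\,Y$$

is the scalar harmonic of degree $n$. Only Euclidean momenta appear, so the OPE applies.

For $\sigma=1$ this integral is proportional to the overlap of $r_1\,\vec q\times\vec\partial h$, the curl of $V$, with $\vec q\times\vec\partial\varphi_n$. The latter is the divergence free vector harmonic with labels $(n,\sigma=1)$. The map from $T$ to the curl of $V$ is covariant, so by orthogonality only operators with those labels contribute.

For $\sigma=2$ take the traceless, divergence free harmonic

$$E^{\mu\nu}=O^{[\mu\alpha][\nu\beta]\lambda_3\dots\lambda_n}q_\alpha q_\beta q_{\lambda_3}\cdots q_{\lambda_n},$$

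where $O$ is a constant traceless tensor with labels $(n,\sigma=2)$, chosen so that $E$ has the form (1.4). Its Cartesian component $E^{00}$ is a harmonic polynomial of degree $n$, and hence a multiple of $\varphi_n$. The multiple is nonzero: if $B=0$, tracelessness gives $A=0$, and eq. (1.7) then gives $U=Z=0$. By eq. (1.12),

$$\int_{S^3}E^{ab}T_{ab}=\int_{S^3}E^{ab}\,\nabla_as\nabla_bs\;r_2h\ \propto\int_{S^3}\varphi_n\,r_2h ,$$

and orthogonality applies again.

We conclude that *for $n\geq l$ and $n>a$, the OPE of $\mathcal M_n^\sigma$ contains only operators of spin $n$ and type $\sigma$.* The target mass mixes in no other operators.

### 3.3 Twist-Three and Gluon Helicity Flip

As a check take $l=1$, $\sigma=1$ and $n=2$. Here $w_2=3e^{-3\chi}(3c+s)$, and one integration by parts gives

$$\mathcal M_2^1=\frac{12M^3}{Q^3}\int_0^1dx\,\xi_N^2\Big[2\frac{\xi_N}xg_1+3\Big(1-\frac{M^2\xi_N^2}{2Q^2}\Big)g_2\Big].$$

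This is the known Nachtmann moment for the twist-three matrix element $d_2$ [6]. Eq. (3.2) supplies its counterpart for every multipole.

For $\sigma=2$ put $\omega=w_n/c^l$. Moving the derivatives off the data gives

$$\mathcal M^2_n=\int d\chi\,\Big\{\frac\omega cF+2\omega'U+\Big[(c\omega')'+\frac{\Lambda\omega}{2c}\Big]Z\Big\}. \tag{3.5}$$

Here and below we drop surface terms at infinity, as we may when the individual structure functions and their derivatives are $O(s^a)$ with $a<n$.

For the lowest moment of the deuteron, $l=n=2$ and $\omega=-3e^{-3\chi}(8+9t+3t^2)$. Then

$$\begin{aligned}-\tfrac13\mathcal M_2^2=\int d\chi\,e^{-3\chi}\Big\{&3c\,(16+13t+7t^2+3t^3+t^4)\,Z\\&-6\,(5+7t+6t^2+2t^3)\,U+\frac{8+9t+3t^2}{c}\,F\Big\}.\end{aligned} \tag{3.6}$$

At large $Q^2$ the integrand is proportional to $x\,dx\,(Z-\gamma U+\frac16\gamma^2F)$. The $\cos2\phi$ asymmetry was proposed in ref. [11] as a signal of gluons not associated with individual nucleons. At finite $Q^2$ it also contains mass corrections from quarks of twist two, together with twist-three terms. Eq. (3.6) removes both backgrounds exactly, using only measurable functions. Its first power correction comes from $\sigma=2$ operators of twist four.

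### 3.4 Generalized Burkhardt–Cottingham Sum Rules

The most convergent of the sum rules (3.4) has $\sigma=1$ and $n=l-1$. Its weight has no jump and tends to a nonzero limit at infinity, so it is constant. The sum rule reads $\int d\chi\,R_1/c^l=0$. Integrating eqs. (1.8) and (1.9) by parts turns the left side into

$$\int\frac{d\chi}{c^l}\,(lsH-G)\qquad\text{or}\qquad(l+2)\int\frac{d\chi}{c^{l+1}}\Big[sF-\tfrac12l(l-1)sZ+l(1-s^2)U\Big].$$

In terms of $x$, for $a<l-1$,

$$\int_0^1\frac{x^{l-1}dx}{(1+\gamma^2)^{(l+1)/2}}\Big[(l-1)\,g_1+(l+\gamma^2)\,g_2\Big]=0\qquad(l\text{ odd}), \tag{3.7}$$

$$\int_0^1\frac{x^{l-1}dx}{(1+\gamma^2)^{(l+2)/2}}\Big[F-\tfrac12l(l-1)Z-l\,\frac{1-\gamma^2}{\gamma}\,U\Big]=0\qquad(l\text{ even}). \tag{3.8}$$

For $l=1$, eq. (3.7) is the BC sum rule. It needs $a<0$ and can be spoiled by the fixed pole discussed in ref. [1]. *For $l\ge3$ the condition $a<2$ suffices, so such a fixed pole is harmless.* The first example is the octupole of a spin-$\frac32$ target such as $^7$Li:

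$$\int_0^1dx\,x^2\,\frac{2g_1+(3+\gamma^2)g_2}{(1+\gamma^2)^2}=0 . \tag{3.9}$$

The case $l=2$ needs $a<1$ and belongs to the subject of ref. [14]. I have not compared it with the sum rules given there and claim no priority for it. It does provide a check of the signs.

Let $\tau=Q^2/4M^2$, $a_0=G_C+\frac43\tau G_Q$ and $a_1=G_C-\frac23\tau G_Q$, in terms of the usual spin-one form factors. Up to a common factor, the Breit frame currents $\epsilon_0\cdot J$ and $\epsilon_i\cdot J$ send a target polarization $\vec e$ to

$$a_1\vec e+(a_0-a_1)(\hat q\cdot\vec e)\,\hat q\qquad\text{and}\qquad-\sqrt\tau\,G_M\big[(\hat e_i\cdot\vec e)\,\hat q-(\hat q\cdot\vec e)\,\hat e_i\big].$$

At the elastic peak, where $\gamma^2=1/\tau$, these give $F-Z=a_0^2-a_1^2$ and $U=-\frac12\sqrt\tau\,G_M(a_0-a_1)$. The bracket in eq. (3.8) becomes

$$2\tau G_Q\big[2G_C+\tfrac23\tau G_Q-(1-\tau)G_M\big].$$

This vanishes for all $\tau$ at the Yang–Mills values $G_C=1-\frac23\tau$, $G_M=2$, $G_Q=-1$, just as the elastic BC term vanishes for a Dirac particle.

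## 4. Quark Distributions in Targets of Any Spin

### 4.1 Classification Through Twist-Three

Inclusive scattering does not see the chiral-odd distributions of massless quarks, so we turn to the bilocal operators themselves. In this section $n^\mu=(1,\hat q)/M$ is a null vector, and $g_1$ denotes a quark distribution. With the Wilson link understood, let

$$\langle\Gamma\rangle=\frac12\int\frac{d\lambda}{2\pi}\,e^{i\lambda x}\,\langle\bar\psi(0)\,\Gamma\,\psi(\lambda n)\rangle .$$

The Hermitian local operators in its expansion are $PT$-even for $\Gamma=1,\ \gamma_\mu,\ i\gamma_5$, which selects even $l$. They are $PT$-odd for $\gamma_\mu\gamma_5$ and $i\sigma_{\mu\nu}\gamma_5$, which selects odd $l$. Parity then eliminates $i\gamma_5$, $i\sigma_{12}\gamma_5$ and every structure $\epsilon_{ij}D_jY$. Through twist-three there remain

$$\begin{aligned}
&\langle n\cdot\gamma\rangle=f_1Y, &&\langle\epsilon_i\cdot\gamma\rangle=Mf_T\,D_iY,\\
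&\langle n\cdot\gamma\,\gamma_5\rangle=g_1Y, &&\langle\epsilon_i\cdot\gamma\,\gamma_5\rangle=Mg_T\,D_iY,\\
&\langle i\sigma_{\mu\nu}\gamma_5\,\epsilon_i^\mu n^\nu\rangle=h_1D_iY,\qquad &&\langle i\sigma_{\mu\nu}\gamma_5\,n^\mu P^\nu\rangle=Mh_LY,\qquad\langle1\rangle=Me\,Y .
\end{aligned}\tag{4.1}$$

For $l\le1$ these are the distributions of ref. [1], up to a common sign for $l=1$.

| Multipole | Twist-two | Twist-three |
|:--|:-:|:-:|
| $l=0$ | $f_1$ | $e^*$ |
| $l$ odd | $g_1,\ h_1^*$ | $g_T,\ h_L^*$ |
| $l\ge2$ even | $f_1$ | $f_T,\ e^*$ |

*Table 2. Quark distributions for $l\leq 2J$. A star marks those that are chiral odd.*

There are $2J+1+\lfloor J+\frac12\rfloor$ distributions at twist-two and $4J+1$ at twist-three. These numbers agree with ref. [1] for $J\le1$.

### 4.2 Twist-Two Parts and Sum Rules

Write $f^{[k]}=\int_{-1}^1dx\,x^kf(x)$. Each moment is the matrix element of a local operator, so it extends to a polynomial in an arbitrary vector $n$. We separate twists by differentiating with respect to $n$, following ref. [17].

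We need two facts about such polynomials. First, a scalar of degree $m$ contains only $l\le m$. Second, the same is true of a vector $N_\mu$ of degree $m$ that obeys $n\cdot N=0$. The only other candidate is $l=m+1$, with $\vec N$ the gradient of a solid harmonic. Its radial component is nonzero, yet on the cone it must equal $N^0$, which has no such multipole.

For the chiral-even case take $v_\mu=\frac12\langle\bar\psi\gamma_\mu(in\cdot D)^k\psi\rangle$, where $D$ is now the gauge covariant derivative, and set

$$N_\mu=(k+1)v_\mu-\partial_\mu(n\cdot v).$$

This has degree $k$, obeys $n\cdot N=0$, and vanishes for the totally symmetric twist-two operator. On the cone $\epsilon_i\cdot\partial=MD_i$, so

$$n\cdot v=f_1^{[k]}\,Y,\qquad\epsilon_i\cdot N=M\big[(k+1)f_T^{[k]}-f_1^{[k]}\big]D_iY . \tag{4.2}$$

The same equations hold for $g_1$ and $g_T$.

For the chiral-odd case take $N_\mu=\frac12\langle\bar\psi\,i\sigma_{\mu\nu}\gamma_5n^\nu(in\cdot D)^k\psi\rangle$. It has degree $k+1$ and obeys $n\cdot N=0$. Its twist-two part is traceless and so drops out of $\partial\cdot N$.

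Because $N$ is tangent to the surfaces of constant $n^2$, its divergence on the cone is $|\vec n|\,\vec\partial\cdot(\vec N/|\vec n|)$. By eq. (4.1) the radial and transverse components of $\vec N$ are $-h_L^{[k]}Y$ and $-h_1^{[k]}D_iY$. Therefore

$$\partial\cdot N=M\big[l(l+1)\,h_1^{[k]}-(k+2)\,h_L^{[k]}\big]Y . \tag{4.3}$$

The twist-two parts follow by setting the brackets in eqs. (4.2) and (4.3) to zero. For $x>0$,

$$f_T^{WW}=\int_x^1\frac{dy}yf_1,\qquad g_T^{WW}=\int_x^1\frac{dy}yg_1,\qquad h_L^{WW}=l(l+1)\,x\int_x^1\frac{dy}{y^2}\,h_1 . \tag{4.4}$$

The chiral-odd relation is the only one that depends on the multipole. For $l=1$ it is that of Jaffe and Ji [18].

The sum rules follow from the degrees of the polynomials, with no twist-three term neglected. The moments $f_1^{[k]}$, $g_1^{[k]}$ and $h_1^{[k]}$ come from polynomials of degree $k+1$. The moment $e^{[k]}$ and both brackets come from polynomials of degree $k$. Hence *all seven distributions have vanishing moments for $k<l-1$, and at $k=l-1$*

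$$e^{[l-1]}=0,\qquad l\,f_T^{[l-1]}=f_1^{[l-1]},\qquad l\,g_T^{[l-1]}=g_1^{[l-1]},\qquad h_L^{[l-1]}=l\,h_1^{[l-1]} . \tag{4.5}$$

These hold for each flavor, at any scale, in any Lorentz covariant renormalization scheme. The vanishing moments of $f_1$ and $g_1$ are those of ref. [9], and the $l=2$ relation for $f_T$ is contained in the moments given in ref. [13]. A term proportional to $\delta(x)$ can hide part of these integrals from experiment only when $k=0$, so it does not affect eq. (4.5) for $l\geq2$.
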